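\documentclass[aps,nobibnotes,amssymb,amsmath,prb,onecolumn]{revtex4}
\usepackage{endnotes}
\let\footnote=\endnote
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\hz{\hat z}
\def\cU{{\cal U}}\def\cE{{\cal E}}\def\cF{{\cal F}}
\def\cT{{\cal T}}\def\cA{{\cal A}}\def\cK{{\cal K}}
\def\Law{{\rm Law}\,}\def\by{{\bf y}}\def\bal{\boldsymbol\alpha}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}

\title{On the Least Quantum Force in the Generalized Correspondence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every state of a closed quantum system, in a potential with bounded second and third derivatives, is followed over an arbitrarily long time interval by an ensemble of forced Newtonian trajectories with a positive probability law. For $\hbar^{1/2}\le\sigma\le\hbar^{1/3}$, a time-averaged phase-space error of order $\sigma$ is attained with a mean force of order $\hbar/\sigma$. This trade-off and the least force, $\hbar^{2/3}$, are optimal up to logarithms. No environment or decoherence is assumed.
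\end{abstract}

\maketitle

{\bf 1.} This article gives a rigorous and sharp form to the generalized correspondence principle (GCP) of Manjavidze \cite{man}: {\it on average over any long time interval, a closed quantum system is reproduced by its classical counterpart under a random force of size $\hbar^{2/3}$, and in general no higher power of $\hbar$ is sufficient.}

In \cite{man} the probability of a process is an integral, with a Dirac measure, over solutions of the classical equation with a source. The source is then eliminated by a formal differential operator. It has no probability law and no definite size, and tunneling is excluded. The related Wigner path integrals \cite{mar,gh,gpr} give the force a weight, but not a positive one. Positive ensembles of trajectories are known \cite{bohm,bon}, but those constructions do not give a small bound on the force for all states.

The rigorous form of Bohr's principle is Egorov's theorem, which in general stops at the Ehrenfest time, of order $\log(1/\hbar)$ \cite{br}. Following Golse and Paul \cite{gp}, Cotler and Hern\'andez \cite{ch} showed that the Husimi function of any state stays within Wasserstein distance $O(e^{Ct}\hbar^{1/2})$ of its classical evolution. Restarting this estimate after each unit of time gives an ensemble with a force of order $\hbar^{1/2}$. We know of no better general bound for closed systems.

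For open systems, Hern\'andez, Ranard and Riedel \cite{hrr1} proved long-time correspondence when the diffusion constant satisfies $D\gg\hbar^{4/3}$, and later showed that this exponent is optimal \cite{hrr2}. The scales $\hbar^{1/3}$ and $\hbar^{2/3}$ used below come from their work. Their proof needs the environment to destroy coherence, so that the state remains close to a mixture of Gaussians. Here the evolution is unitary and all interference is retained, so a different mechanism is required.

\medskip
{\bf 2.} We first say what it means to reproduce a quantum evolution. Let
\be \hat H(t)=\tfrac12\hat p^2+V(t,\hat x),\qquad x\in\R^d,\quad 0<\hbar\le1,\qquad
\|\nabla^2V\|_\infty\le K,\quad\|\nabla^3V\|_\infty\le K. \label{H}\ee
The real potential and its first three $x$-derivatives are assumed jointly continuous, apart from isolated jumps in $t$. Let $\psi_t$ be a normalized solution of the Schr\"odinger equation.\footnote{Theorem 1 extends to mixed states by averaging over a decomposition into pure states, since $W_1$ is jointly convex.} Its Husimi function $Q_t(z)$, $z=(x,p)$, is the Wigner function convolved with a Gaussian of variance $\hbar/2$ in each coordinate. It is a probability density.

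An {\it ensemble} on an interval $\cT$ of length $T$ is a random path $X$ with absolutely continuous velocity. Its {\it quantum force} $j$ is defined by
\be \ddot X+\nabla V(t,X)=j(t),\qquad\text{that is,}\qquad \frac{\delta S}{\delta X(t)}=-j(t).\label{newton}\ee
This is the GCP equation, with our $j$ standing for the $\hbar j$ of \cite{man}. The law of $X$ is thus an average of the Dirac measures of \cite{man} against a true probability law for the force and the initial point. Put $Z=(X,\dot X)$ and
$$ \cE=\frac1T\int_\cT W_1\big(\Law Z(t),Q_t\big)\,dt,\qquad
\cF=\frac1T\int_\cT \E|j(t)|\,dt .$$
Here $W_1(\mu,\nu)$ is the infimum of $\E|Z-Z'|$ over all couplings of $\mu$ and $\nu$.

\smallskip
{\bf Theorem 1.} {\it There is a constant $C=C(d,K)$ with the following property. If (i) the Hamiltonian satisfies (\ref{H}), (ii) $T\ge1$, and (iii) $\hbar^{1/2}\le\sigma\le\hbar^{1/3}$, then for every $\psi_t$ there is an ensemble on $\cT$ with
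\be \cE\le C\sigma,\qquad \cF\le C\hbar/\sigma.\label{main}\ee
In particular, $\cE\le C\hbar^{1/3}$ is attained with $\cF\le C\hbar^{2/3}$.}

\smallskip
The constant depends on neither the state nor the duration. The converse is as follows.

\smallskip
{\bf Theorem 2.} {\it Let $d=1$, $K=2$, $L=\log(1/\hbar)$ and $\cT=[-L-2,L+3]$. There is $c>0$ such that the following holds for all small $\hbar$.

(a) For one fixed potential satisfying (\ref{H}) there is a state for which $\cE\le1$ implies $\cF\ge c\hbar^{2/3}/L$.

(b) For each $\sigma\in[\hbar^{1/2},\hbar^{1/3}]$ there are a quadratic potential satisfying (\ref{H}) and a state for which $\cE\le\sigma$ implies $\cF\ge c\hbar/(\sigma L^2)$.}

\smallskip
Hence for $C\hbar^{1/2}\le\sigma\le1$ the worst-case force needed for error $\sigma$ is $\max(\hbar/\sigma,\hbar^{2/3})$, up to a factor of order $L^2$.

Theorem 1 is proved in Secs.~3--6. We record histories with phase-space resolution $\sigma$ and show that a history has a small amplitude unless it lies near a weakly forced trajectory. A general lemma turns this bound on amplitudes into a probability law. Below, $C$ and $c$ are positive constants that depend only on $d$ and $K$ and may change from line to line.

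\medskip
{\bf 3.} We begin with the passage from amplitudes to probabilities. Let $\cA=\R^{2d}\times\{0,1,2,\dots\}$, with the product of Lebesgue and counting measure. Let $E(\alpha)\ge0$ be a norm-continuous family of bounded operators with $\int_\cA E=1$ weakly. Let $\Psi_0,\dots,\Psi_N$ be unit vectors and let $\cU_n$ be contractions with $\cU_n\Psi_n=\Psi_{n+1}$. For a history $\bal=(\alpha_0,\dots,\alpha_N)$ define
$$ \rho_n(\alpha)=\langle\Psi_n,E(\alpha)\Psi_n\rangle,\qquad
q(\bal)=\langle\Psi_N,E(\alpha_N)\,\cU_{N-1}\cdots E(\alpha_1)\,\cU_0E(\alpha_0)\Psi_0\rangle .$$
The $\rho_n$ are the Born distributions of the undisturbed evolution. The complex function $q$ is a Kirkwood--Dirac quasiprobability \cite{kd}.

\smallskip
{\bf Lemma 1.} {\it Let $F\ge0$ be continuous on $\cA^{N+1}$, and let $b\ge0$ be measurable on $\cA$ with $\bar b=\sum_n\int b\rho_n<\infty$. Suppose that
$$\int|q(\bal)|\exp\Big(F(\bal)-\sum_nb(\alpha_n)\Big)d\bal\le e^a.$$
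Then there is a probability measure $P$ on $\cA^{N+1}$ with marginals $\rho_0,\dots,\rho_N$ and $\int F\,dP\le a+\bar b$.}

\smallskip
The proof uses many copies of the system.\footnote{Relative frequencies over many copies were used in this way by Hartle \cite{har}. For two times, a related coupling dominated by the moduli of transition amplitudes is Aaronson's flow theory \cite{aar}. The multivariate Golden--Thompson inequality \cite{sbt} suggested to us that a bound on products of operators should control single-time expectations.} Fix $\varepsilon>0$. Call a sample in $\cA^M$ typical at time $n$ if its empirical measure is within $\varepsilon$ of $\rho_n$ in the L\'evy--Prokhorov metric and its mean of $b$ is at most $\int b\rho_n+\varepsilon$. By the law of large numbers there are relatively compact sets $\Sigma_n\subset\cA^M$ of typical samples with $\rho_n^{\otimes M}(\Sigma_n)\to1$ as $M\to\infty$.

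The operators $\Pi_n=\int_{\Sigma_n}E^{\otimes M}$ satisfy $0\le\Pi_n\le1$. Therefore
$$\|(1-\Pi_n)\Psi_n^{\otimes M}\|^2\le1-\rho_n^{\otimes M}(\Sigma_n)\to0 .$$
All the factors below are contractions, so
$$\big\langle\Psi_N^{\otimes M},\Pi_N\,\cU_{N-1}^{\otimes M}\cdots\cU_0^{\otimes M}\Pi_0\Psi_0^{\otimes M}\big\rangle\to1 .$$
The left side is the integral of $\prod_{i=1}^Mq(\bal^i)$ over the $M$-tuples of histories whose $n$th time slice lies in $\Sigma_n$ for every $n$. Let $F_M$ be the infimum of $M^{-1}\sum_iF(\bal^i)$ over these tuples. For large $M$ the hypothesis gives
$$\tfrac12\le\exp\big\{M\big[a+\bar b+(N+1)\varepsilon-F_M\big]\big\}.$$
So some tuple has an empirical measure $P_\varepsilon$ with $\int F\,dP_\varepsilon\le a+\bar b+(N+2)\varepsilon$. The marginals of $P_\varepsilon$ converge to the $\rho_n$ along any sequence $\varepsilon\to0$, so that sequence of measures is tight. Since $F$ is continuous and nonnegative, any weak limit point has the required properties. $\square$

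\medskip
{\bf 4.} Next we choose the objects to which Lemma 1 will be applied. Measure $x$ and $p$ in units of $\sigma$, so that the potential becomes $\sigma^{-2}V(t,\sigma x)$ and Planck's constant becomes $h=\hbar/\sigma^2\le1$. Since $\sigma^3\le\hbar$, in the new units
\be \|\nabla^2V\|_\infty\le K,\qquad\|\nabla^3V\|_\infty\le Kh, \label{scaled}\ee
and (\ref{main}) reads $\cE\le C$, $\cF\le Ch$. These units are kept through Sec.~6.

Let $\phi(x)=(2\pi)^{-d/4}e^{-|x|^2/4}$. For $y=(y',y'')\in\R^{2d}$ put
$$A_y=\phi(\hat x-y')\,\phi(\hat p-y''),\qquad\varrho_t(y)=\|A_y\psi_t\|^2 .$$
Integrating first over $y'$ gives $\int A_y^*A_y\,dy=1$. The Weyl symbol of $A_y^*A_y$ is the Gaussian density centered at $y$, with variance $1+h^2/4$ in position and $1$ in momentum. Thus $\varrho_t$ is $Q_t$ convolved with a Gaussian of variances at most one, and
\be W_1(\varrho_t,Q_t)\le\sqrt{2d}.\label{rQ}\ee

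Let $\chi$ be a real even Schwartz function whose Fourier transform is supported in the unit ball and equals one near the origin. For $l\ge0$ put $V_l=V*2^{ld}\chi(2^l\cdot)$ and $B_l=(V_l-V_0)/h$. Taylor's formula and (\ref{scaled}) give
\be |V-V_l|\le Ch8^{-l},\qquad|\nabla V-\nabla V_0|\le Ch.\label{approx}\ee
A bounded function with spectrum in a ball of radius $\Lambda$ is entire and grows at most by the factor $e^{\Lambda|{\rm Im}\,x|}$. Hence
\be \|\nabla^2V_0\|\le C,\qquad\|\nabla^3V_0\|\le Ch,\qquad|B_l|\le Ce^{2^l}\qquad\text{for }|{\rm Im}\,x|\le1.\label{tube}\ee
All derivatives of $V_0$ of order at least two are bounded on $\R^d$. For such potentials the unitary propagator $U^0(t,s)$ exists and preserves the Schwartz space \cite{fuj}. The propagator of $V$ is obtained from it by a bounded perturbation.

From now on $\Phi$ denotes the classical flow of $V_0$. It preserves volume. Over times at most one, Gronwall's inequality gives
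\be \|D\Phi\|\le C,\qquad\|D^2\Phi\|\le Ch.\label{flow}\ee

Consider one time step of length $\delta\le\delta_0$, where $\delta_0\le1$ is a small constant, and let $U$ be the exact propagator over that step. Expand the propagator of $V_l=V_0+hB_l$ in the Dyson series in $B_l$, and let $U^{[l]}$ be the sum of the terms of order at most $l$. By (\ref{approx}),
$$\|U-U^{[l]}\|\le C\delta8^{-l}+\sum_{J>l}\frac{(C\delta)^J}{J!}\le C\delta8^{-l}.$$
Put $U_0=U^{[0]}$ and $U_l=U^{[l]}-U^{[l-1]}$. Then $U=\sum_lU_l$, with $\|U_l\|\le C\delta8^{-l}$ for $l\ge1$.

The terms with large $l$ are small but can transfer a large momentum. To keep them rare in the classical ensemble, we let an auxiliary system record them. Put
$$\pi_k=3\cdot4^{-k-1},\qquad m_k=(k+1)2^k,\qquad\Omega=\sum_{k\ge0}\sqrt{\pi_k}\,|k\rangle\in\ell^2 .$$
Then $\|\Omega\|=1$ and $\sum_k\pi_km_k<\infty$.

\smallskip
{\bf Lemma 2.} {\it If $\delta_0$ is small enough, there is a contraction $\cU$ on $L^2\otimes\ell^2$ with $\cU(\psi\otimes\Omega)=U\psi\otimes\Omega$ for all $\psi$. Its matrix element $\cU_{k'k}$ is a linear combination of the $U_l$ with $l\in\{0,k,k'\}$, and the coefficient of $U_l$ has modulus at most $1/\pi_l$.}

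\smallskip
To prove this, let $v_l=\Omega-\pi_l^{-1/2}|l\rangle$. Then $v_l\perp\Omega$ and $\|v_l\|^2\le1/\pi_l$. Define
$$\cU=U\otimes|\Omega\rangle\langle\Omega|-\sum_{l\ge1}U_l\otimes|v_l\rangle\langle v_l| .$$
The first term acts on $L^2\otimes\Omega$. The second acts on the orthogonal complement and has norm at most $\sum_{l\ge1}\|U_l\|/\pi_l\le C\delta\le1$. Finally,
$$\cU_{k'k}=\sqrt{\pi_k\pi_{k'}}\Big[U-\sum_{l\ge1}U_l\Big(1-\frac{\delta_{kl}}{\pi_l}\Big)\Big(1-\frac{\delta_{k'l}}{\pi_l}\Big)\Big].$$
On substituting $U=\sum_lU_l$, every $U_l$ with $l\notin\{0,k,k'\}$ cancels. The coefficient of $U_0$ is $\sqrt{\pi_k\pi_{k'}}$. For $k\ge1$ that of $U_k$ is $\sqrt{\pi_{k'}/\pi_k}$ if $k\ne k'$, and $2-1/\pi_k$ if $k=k'$. The case of $U_{k'}$ is symmetric. $\square$

\medskip
{\bf 5.} The main estimate concerns exponential weights in phase space.\footnote{Conjugation by exponential weights is the method of Combes and Thomas \cite{ct}. The local quadratic approximation is that of Heller \cite{hel}, also used in \cite{hrr1}.} For $\lambda\in\R^{2d}$ put $\|u\|_\lambda=\|e^{\lambda\cdot\hz}u\|\in[0,\infty]$. For a bounded operator $A$, let $\|A\|_{\mu,\lambda}$ be the least $M$ such that $\|Au\|_\mu\le M\|u\|_\lambda$ whenever $\|u\|_\lambda<\infty$. We use three standard facts.

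(W1) $\|AB\|_{\mu,\lambda}\le\|A\|_{\mu,\nu}\|B\|_{\nu,\lambda}$. The triangle inequality holds for strongly convergent sums and integrals, because $\|\cdot\|_\mu$ is lower semicontinuous.

(W2) $\|A\|_{\theta\mu,\theta\lambda}\le\|A\|^{1-\theta}\|A\|_{\mu,\lambda}^\theta$ for $0\le\theta\le1$. This is the Heinz--Kato inequality \cite{hk}.

(W3) If $s\mapsto e^{is\mu\cdot\hz}Ae^{-is\lambda\cdot\hz}$ continues holomorphically from the real axis to a neighborhood of the strip $-1\le{\rm Im}\,s\le0$, then $\|A\|_{\mu,\lambda}$ is at most its norm at $s=-i$. This follows from the spectral theorem.

For example, if $\mu''=\nu''$, then for some real $\varkappa$
$$e^{is\mu\cdot\hz}\phi(\hat x)e^{-is\nu\cdot\hz}=e^{is^2\varkappa}\,\phi(\hat x+sh\mu'')\,e^{is(\mu'-\nu')\cdot\hat x}.$$
At $s=-i$ the norm is at most $\exp(|\mu'-\nu'|^2+h^2|\mu''|^2/4)$. The same computation applies to $\phi(\hat p)$. Passing through the weight $(\lambda',\mu'')$ or $(\mu',\lambda'')$ and translating by $y$, we get
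\be \|A_y\|_{\mu,\lambda},\ \|A_y^*\|_{\mu,\lambda}\le2\exp\big((\mu-\lambda)\cdot y+|\mu-\lambda|^2\big)\qquad\text{for }|\mu|,|\lambda|\le1/h.\label{gauss}\ee

\smallskip
{\bf Lemma 3.} {\it There are constants $\delta_0,\epsilon\in(0,1]$ with the following property. Let $\Phi$ be the flow over a step of length $\delta\le\delta_0$, and let $S=D\Phi(y)$. For all $y$, all $l$ and all $|\mu|,|\lambda|\le\epsilon/h$,}
\be \|U_lA_y^*\|_{\mu,\lambda}\le\exp\big(Cm_l+\mu\cdot\Phi(y)-\lambda\cdot y+C|S^T\mu-\lambda|^2\big).\label{step}\ee

The proof has four parts.

{\it Reduction.} Let the step be $[0,\delta]$, and let $x_t$ be the position on the orbit $\Phi_t(y)$. Let $U^y(t)$ be the propagator of the second-order Taylor polynomial of $V_0$ at $x_t$, and let $R_t(x)$ be the Taylor remainder at $x_t+x$. Then
\be U^y(t)^*\hz\,U^y(t)=\Phi_t(y)+D\Phi_t(y)(\hz-y).\label{meta}\ee
Let $\hat\xi_t$ be the position part of $D\Phi_t(y)(\hz-y)$. Its components commute. The interaction propagator $G(t,s)=U^y(t)^*U^0(t,s)U^y(s)$ satisfies $ih\partial_tG=R_t(\hat\xi_t)G$.

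A Dyson term of order $J\le l$, multiplied on the right by $A_y^*$, is $(-i)^JU^y(\delta)$ times the integral over $s_1<\dots<s_J$ of
$$D=G(\delta,s_J)\,{\sf B}_J\cdots{\sf B}_1\,G(s_1,0)A_y^*,\qquad{\sf B}_i=B_l(s_i,x_{s_i}+\hat\xi_{s_i}).$$
For the rest of this proof the weights are centered at $y$, so that $\|u\|_\lambda=\|e^{\lambda\cdot(\hz-y)}u\|$. This removes the factor $e^{(\mu-\lambda)\cdot y}$ from (\ref{gauss}).

Conjugation by $e^{is\nu\cdot\hz}$ shifts $\hat\xi_t$ by $sa_t$, where $a_t$ is real and $|a_t|\le Ch|\nu|$. Choose $\epsilon_0\le1$ so that $|a_t|\le1/2$ whenever $|\nu|\le\epsilon_0/h$. For such $\nu$, (W3) and (\ref{tube}) give $\|{\sf B}_i\|_{\nu,\nu}\le\beta:=Ce^{2^l}$. We shall find a constant $\theta>0$ such that
\be \|D\|_{\nu,\lambda}\le C\beta^Je^{C|\nu-\lambda|^2}\qquad\text{for }|\nu|,|\lambda|\le\theta\epsilon_0/h.\label{goal}\ee
This implies (\ref{step}). Indeed, take $\nu=S^T\mu$, use (\ref{meta}), and note that $\sum_{J\le l}\beta^J/J!\le e^{Cm_l}$.

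{\it Truncation.} Put $\omega(r)=\min(r^2,r/h)$. By (\ref{tube}), for $x=u+iv$ with $|v|\le1$,
$$|\nabla R_t(x)|\le Ch\,\omega(1+|u|),\qquad|R_t(x)|\le Ch\,(1+|u|)\,\omega(1+|u|).$$
For $r\ge1$ let $\vartheta_r(x)=\min\{1,(2-|x|/r)_+\}$ and $\eta_r=\phi^2*\vartheta_r$. In the same tube,
$$|\eta_r|+r|\nabla\eta_r|\le C\exp\big(-c(|u|-2r)_+^2\big).$$
So $R_t\eta_r$ is bounded and holomorphic there, is real on $\R^d$, and satisfies $|\nabla(R_t\eta_r)|\le Ch\,\omega(r)$.

Let $G^r$ be the propagator generated by $(R_t\eta_r)(\hat\xi_t)$. Its conjugate by $e^{is\nu\cdot\hz}$ is generated by $(R_t\eta_r)(\hat\xi_t+sa_t)$, and the Dyson series shows that it is holomorphic for $|{\rm Im}\,s|<2$. At $s=-i$ the imaginary part of the generator has norm at most $Ch\,\omega(r)|a_t|$. By Gronwall's inequality and (W3),
$$\|G^r(t,t')\|_{\nu,\nu}\le\exp\big(C(t-t')h|\nu|\omega(r)\big).$$
Let $D^r$ be $D$ with every $G$ replaced by $G^r$. Let $D^r(t)$ be the part of this product up to time $t$, and let $J(t)$ be the number of factors ${\sf B}_i$ in it. For $|\nu|,|\lambda|\le\epsilon_0/h$ we obtain
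\be \|D^r(t)\|_{\nu,\lambda}\le2\beta^{J(t)}\exp\big(C\delta h|\nu|\omega(r)+|\nu-\lambda|^2\big).\label{trunc}\ee

{\it Truncation error.} Let $\kappa=\gamma\omega(r)/r=\gamma\min(r,1/h)$, where $\gamma>0$ is small. If $\Gamma$ is a standard normal vector and $x$ is real, then
$$0\le1-\eta_r(x)\le{\rm Prob}(|x|+|\Gamma|\ge r)\le C\exp(\kappa|x|-\kappa r+\kappa^2).$$
Since $\kappa\ge\gamma$, we also have $|R_t(x)|/h\le C|x|^3\le C_\gamma e^{\kappa|x|}$. Therefore
$$h^{-1}|R_t(1-\eta_r)|(x)\le C_\gamma e^{-\kappa r+\kappa^2}\sum_{i,\pm}e^{\pm2\sqrt d\,\kappa x_i}.$$
At $x=\hat\xi_t$ each exponential in the sum is a weight with $|\nu|\le C\kappa$. This is at most $\epsilon_0/h$ if $\gamma$ is small, so (\ref{trunc}) applies with $\lambda=0$. In particular $D^r(t)u$ lies in the domain of $R_t(\hat\xi_t)$. Duhamel's formula, applied between successive insertions, gives
$$\|(D-D^r)u\|\le\int_0^\delta\beta^{J-J(t)}h^{-1}\big\|\big(R_t(1-\eta_r)\big)(\hat\xi_t)D^r(t)u\big\|\,dt
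\le C_\gamma\beta^Je^{-\kappa r+C\kappa^2+C\delta h\kappa\omega(r)}\|u\| .$$
The constants in the exponent do not depend on $\gamma$ or $\delta$. Also $\kappa\le\gamma r$ and $h\omega(r)\le r$. Fixing $\gamma$ and $\delta_0$ small enough, we conclude that
\be \|D-D^r\|\le C\beta^Je^{-\gamma\omega(r)/2}.\label{err}\ee

{\it Summation.} By (\ref{err}), $D=D^1+\sum_{r=1,2,4,\dots}(D^{2r}-D^r)$. Let $|\nu|,|\lambda|\le\theta\epsilon_0/h$. Apply (\ref{trunc}) at $(\nu/\theta,\lambda/\theta)$ and interpolate with (\ref{err}) by (W2). Since $\omega(2r)\le4\omega(r)$, this gives
$$\|D^{2r}-D^r\|_{\nu,\lambda}\le C\beta^J\exp\Big(\big[C\theta-(1-\theta)\gamma/2\big]\omega(r)+|\nu-\lambda|^2/\theta\Big).$$
Choose $\theta$ so that the bracket is at most $-\gamma/4$. The series converges because $\omega(r)\ge r$, and $D^1$ is bounded by (\ref{trunc}). This proves (\ref{goal}). $\square$

\medskip
{\bf 6.} We can now prove Theorem 1. Take times $t_0<\dots<t_N$ with equal steps $\delta\le\delta_0$. Let $\Phi_n$ be the flow over the $n$th step and $\cU_n$ the contraction of Lemma 2. In Lemma 1 choose
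$$\alpha=(y,k),\qquad E(\alpha)=A_y^*A_y\otimes|k\rangle\langle k|,\qquad\Psi_n=\psi_{t_n}\otimes\Omega .$$
Then $\rho_n(y,k)=\varrho_{t_n}(y)\pi_k$, and
\be |q|\le\sqrt{\varrho_{t_N}(y_N)\varrho_{t_0}(y_0)}\;\|\cK\|,\qquad
\cK=\prod_{n=N-1}^{0}A_{y_{n+1}}(\cU_n)_{k_{n+1}k_n}A_{y_n}^*,\label{qK}\ee
with later times to the left. Write $S_n=D\Phi_n(y_n)$ and $e_n=y_{n+1}-\Phi_n(y_n)$.

Choose any weights $\lambda_1,\dots,\lambda_N$ with $|\lambda_n|\le\epsilon/h$, and put $\lambda_0=\lambda_{N+1}=0$. We estimate $\cK$ by (W1). Each factor $(\cU_n)_{k_{n+1}k_n}A_{y_n}^*$ changes the weight from $\lambda_n$ to $\lambda_{n+1}$ and is bounded by Lemmas 2 and 3. The intermediate factors $A_{y_n}$ keep the weight, and $A_{y_N}$ returns it to zero; these are bounded by (\ref{gauss}). Optimizing over the weights gives
\be \log\|\cK\|\le C_0\sum_{n=0}^Nm_{k_n}-I(\by),\qquad
I(\by)=\max_\lambda\Big\{\sum_{n=0}^{N-1}\lambda_{n+1}\cdot e_n-C_1\sum_{n=0}^N|S_n^T\lambda_{n+1}-\lambda_n|^2\Big\}.\label{chain}\ee

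The function $I$ has a classical meaning. Insert $-C_1|v|^2=\min_w(|w|^2/4C_1-v\cdot w)$ in each term of the last sum. The resulting expression is convex in $w$ and linear in $\lambda$, and $\lambda$ ranges over a compact convex set. The minimax theorem therefore gives
\be I(\by)=\min_{w_0,\dots,w_N}\Big\{\frac\epsilon h\sum_{n=0}^{N-1}|e_n+w_{n+1}-S_nw_n|+\frac1{4C_1}\sum_{n=0}^N|w_n|^2\Big\}.\label{dual}\ee
By strict convexity and coercivity the minimizer $w(\by)$ is unique, and both $w$ and $I\ge0$ are continuous in $\by$.

Put $z_n=y_n+w_n$ and $\Delta_n=z_{n+1}-\Phi_n(z_n)$. By (\ref{flow}), $\Delta_n$ differs from $e_n+w_{n+1}-S_nw_n$ by at most $Ch|w_n|^2$. Hence (\ref{dual}) implies
\be \frac1h\sum_n|\Delta_n|+\sum_n|w_n|^2\le CI,\qquad\sum_n|e_n|\le C(I+N).\label{shadow}\ee
The second inequality uses $h\le1$ and $|w_n|\le1+|w_n|^2$.

Now take $F=I/2$ and $b(y,k)=(C_0+1)m_k$ in Lemma 1, so that $\bar b\le CN$. By (\ref{qK}), (\ref{chain}) and (\ref{shadow}),
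$$\int|q|\,e^{F-\sum b}\le e^{CN}\int\sqrt{\varrho_{t_N}(y_N)}\ \prod_{n=0}^{N-1}e^{-c|y_{n+1}-\Phi_n(y_n)|}\ \sqrt{\varrho_{t_0}(y_0)}\ d\by .$$
Each $\Phi_n$ preserves volume, so by Young's inequality each kernel in the product has norm at most $C$ on $L^2(\R^{2d})$. The two square roots are unit vectors. The right side is therefore at most $e^{CN}$.

Lemma 1 now supplies a random history in which $y_n$ has exactly the law $\varrho_{t_n}$ and $\E I\le CN$. By (\ref{shadow}),
\be \sum_n\E|\Delta_n|\le ChN,\qquad\sum_n\E|w_n|^2\le CN.\label{disc}\ee
The case $N=1$, with the second inequality of (\ref{shadow}), also shows that
\be W_1\big((\Phi_{t,s})_*\varrho_s,\varrho_t\big)\le C\qquad\text{for }0\le t-s\le\delta_0.\label{short}\ee

It remains to join the points. Since $T\ge1$, we can divide $\cT$ into equal steps with $\delta_0/2\le\delta\le\delta_0$. On $[t_n,t_{n+1}]$ let $X$ be the position on the orbit $\Phi_{t,t_n}(z_n)$ plus the cubic polynomial $\zeta$ for which $(\zeta,\dot\zeta)$ equals $0$ at $t_n$ and $\Delta_n$ at $t_{n+1}$. Then $Z=(X,\dot X)$ is continuous and $Z(t_n)=z_n$.

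The polynomial and its first two derivatives are bounded by $C|\Delta_n|$. With (\ref{approx}) and (\ref{flow}) this gives
\be |j(t)|\le C(|\Delta_n|+h),\qquad|Z(t)-\Phi_{t,t_n}(y_n)|\le C(|w_n|+|\Delta_n|).\label{interp}\ee
By (\ref{rQ}) and (\ref{short}), it follows that $W_1(\Law Z(t),Q_t)\le C(1+\E|w_n|+\E|\Delta_n|)$. Averaging over time and using (\ref{disc}), we get $\cE\le C$ and $\cF\le Ch$. In the original units this is (\ref{main}). $\square$

\medskip
{\bf 7.} We turn to Theorem 2, in the original units. The idea of magnifying a microscopic discrepancy by an unstable flow, and of producing it with a cubic term, is taken from \cite{hrr2}. There the quantum evolution is compared with one prescribed classical evolution. Here all initial laws and all forces must be excluded, so we magnify toward both the past and the future.

Let $V=V_*(x)$ for $0\le t\le1$. Let $V=x^2/2$ on the two adjacent intervals of length $\pi/4$, and $V=-x^2/2$ at all other times.

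For $t\ge1$ let $\ell_t(z)$ be the momentum at time $1$ of the unforced orbit that passes through $z$ at time $t$. It is a linear form of norm at most one, and
$$\ell_t(z)=2^{-1/2}e^{-(t-1-\pi/4)}(p+x)\qquad\text{for }t\ge1+\pi/4 .$$
So its norm is at most $\hbar$ on $[L+2,L+3]$. At some $t$ in this interval, $W_1(\Law Z(t),Q_t)\le T\cE$.

Along a forced path $|\ell_t(Z(t))-\dot X(1)|\le\int|j|$. The Heisenberg equations are linear after time $1$, so $\ell_t(\hz)$ has in $\psi_t$ the law that $\hat p$ has in $\psi_1$. The law of $\ell_t$ under $Q_t$ is this law convolved with a Gaussian of variance at most $\hbar^3/2$.

The same argument applies before time $0$, with the form $2^{-1/2}e^{t+\pi/4}(p-x)$. Thus for every bounded $1$-Lipschitz function $g$,
\be \big|\E g(\dot X(s))-\langle\psi_s,g(\hat p)\psi_s\rangle\big|\le\hbar\,(T\cE+\hbar^{1/2})+T\cF,\qquad s=0,1.\label{magn}\ee

For (a) take $V_*=2(\sin x-x)$ and $g(p)=\min\{\max(-p,0),\hbar^{2/3}\}$. The force $-V_*'$ is nonnegative and $g$ is nonincreasing. Hence every ensemble satisfies
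\be \E g(\dot X(1))\le\E g(\dot X(0))+T\cF.\label{mono}\ee
Let $\psi_0(x)=\hbar^{-1/6}u(x/\hbar^{1/3})$, where $u$ is normalized and its Fourier transform is smooth, nonnegative and supported in $[0,1]$. Then $\langle\psi_0,g(\hat p)\psi_0\rangle=0$. In the variable $\xi=x/\hbar^{1/3}$,
$$\hat H/\hbar=-\tfrac12\hbar^{1/3}\partial_\xi^2-\xi^3/3+O(\hbar^{2/3}|\xi|^5).$$
By Duhamel's formula the rescaled $\psi_1$ converges in $L^2$ to $v=e^{i\xi^3/3}u$ as $\hbar\to0$.

The function $v$ has negative Fourier components. Otherwise its entire continuation would be bounded in the upper half-plane, whereas $v(is)=e^{s^3/3}u(is)\ge c\,e^{s^3/3-s}$ for $s>0$. Hence $\langle\psi_1,g(\hat p)\psi_1\rangle\ge c\hbar^{2/3}$ for small $\hbar$. By (\ref{magn}) and (\ref{mono}),
$$c\hbar^{2/3}\le2\hbar\,(T\cE+\hbar^{1/2})+3T\cF .$$
Since $T=2L+5$, this proves (a).

For (b) we use a grid state \cite{gkp} and the sign in a product of displacement operators, familiar from phase-space contextuality \cite{asa}. Let $3\hbar^{1/2}\le a\le1$. Take $V_*=-k^2x^2/2$, where $k\in(0,1)$ solves $k\tanh k=2\pi\hbar/a^2$. Consider the three phases
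$$\theta_1=\frac{a\,p(0)}\hbar,\qquad\theta_2=\frac{2\pi x(0)}a,\qquad\theta_3=\frac{a\,p(1)}{\hbar\cosh k}.$$
Without a force $\theta_3=\theta_1+\theta_2$, both classically and for the Heisenberg operators. The function $g(\theta)=|e^{i\theta}-1|$ is subadditive and $1$-Lipschitz. So every ensemble satisfies
\be \E\big[g(\theta_3)-g(\theta_1)-g(\theta_2)\big]\le CaT\cF/\hbar.\label{tri}\ee

For the operators, $[\hat\theta_2,\hat\theta_1]=2\pi i$, and so $e^{i\hat\theta_3}=-e^{i\hat\theta_1}e^{i\hat\theta_2}$. Let $\psi_0$ be a long comb of narrow equal peaks at multiples of $a$, chosen so that $\|(e^{i\hat\theta_n}-1)\psi_0\|\le1/4$ for $n=1,2$. Then $\|(e^{i\hat\theta_3}+1)\psi_0\|\le1/2$. Since $g(\theta)\ge2-|e^{i\theta}+1|$, the quantum value of the left side of (\ref{tri}) is at least $3/2-1/4-1/4=1$.

We compare the terms with $\theta_1$ and $\theta_3$ by (\ref{magn}). For $\theta_2$ choose $t\in[0,1]$ with $W_1(\Law Z(t),Q_t)\le T\cE$, and express $x(0)$ as a linear form in $z(t)$. The classical and quantum means of $g(\theta_2)$ then differ by at most $C(T\cE+\hbar^{1/2}+T\cF)/a$. Since $\hbar^{1/2}\le a\le1$, these estimates combine to
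$$1\le C_*\Big(\frac{T\cE+\hbar^{1/2}}a+\frac{aT\cF}\hbar\Big)$$
with an absolute constant $C_*\ge1$. Take $a=4C_*T\sigma$, which is admissible for small $\hbar$. If $\cE\le\sigma$, the first term contributes at most $1/2$. Therefore $\cF\ge\hbar/(8C_*^2T^2\sigma)$, which proves (b). $\square$

\medskip
{\bf 8.} Two consequences may be noted. First, classical bounds that survive a weak force hold quantum mechanically for any duration. Let $0\le g\le1$ be $1$-Lipschitz on phase space. Suppose that the time average of $g$ is at most $m$ on every solution of (\ref{newton}) with $T^{-1}\int|j|\le\eta$. Theorem 1 and Markov's inequality give, for every state,
$$\frac1T\int_\cT\!\int g\,Q_t\,dz\,dt\le m+C\hbar^{1/3}+C\hbar^{2/3}/\eta .$$

Second, {\it for an eigenstate of a time-independent Hamiltonian, the bounds $W_1(\Law Z(t),Q)\le C\sigma$ and $\E|j(t)|\le C\hbar/\sigma$ can be made to hold at each $t\in\R$, with a single ensemble.} To see this, use the units of Sec.~4, where now $\varrho_t=\varrho$ is constant. Take $\delta=\delta_0$ and $N\ge h^{-2}$, and let $\nu=N^{-1}\sum_{n<N}\Law z_n$. By (\ref{disc}),
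$$W_1(\nu,\varrho)\le C,\qquad W_1(\Phi_*\nu,\nu)\le Ch+N^{-1}\big(\E|w_0|+\E|w_N|\big)\le Ch .$$
A coupling that attains the second bound defines a stationary Markov chain $(z_n)_{n\in\mathbb Z}$ with law $\nu$ and $\E|\Delta_n|\le Ch$. Joining its points as in (\ref{interp}), and using (\ref{rQ}) and (\ref{short}), proves the claim.

The scope of the result should be kept in view. Theorem 1 covers tunneling states, although rare events contribute little to a time average. It concerns single-time distributions only. The law of the force depends on the state over the whole interval, and no causal rule for it is asserted. The potentials in Theorem 2 depend on time. The constants depend on $d$, so a finite sine-Gordon lattice is covered, but a continuum field theory is not, and the field-theoretic conclusions of \cite{man} are not addressed. For nonstationary states it remains open whether the time averages in (\ref{main}) can be replaced by suprema.

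\theendnotes

\begin{thebibliography}{99}
\bibitem{man} J.~Manjavidze, {\it On the Generalized Correspondence Principle}, arXiv preprint (June 2011).
\bibitem{mar} M.~S.~Marinov, Phys. Lett. A {\bf 153}, 5 (1991).
\bibitem{gh} M.~Gell-Mann and J.~B.~Hartle, Phys. Rev. D {\bf 47}, 3345 (1993).
\bibitem{gpr} E.~Gozzi, C.~Pagani and M.~Reuter, arXiv:2004.08874.
\bibitem{bohm} D.~Bohm, Phys. Rev. {\bf 85}, 166 (1952).
\bibitem{bon} D.~I.~Bondar, arXiv:1008.2025.
\bibitem{br} A.~Bouzouina and D.~Robert, Duke Math. J. {\bf 111}, 223 (2002).
\bibitem{gp} F.~Golse and T.~Paul, Arch. Ration. Mech. Anal. {\bf 223}, 57 (2017).
\bibitem{ch} J.~Cotler and F.~Hern\'andez, {\it An Egorov Theorem for Wasserstein Distances}, arXiv:2509.07185.
\bibitem{hrr1} F.~Hern\'andez, D.~Ranard and C.~J.~Riedel, arXiv:2306.13717 and arXiv:2307.05326.
\bibitem{hrr2} F.~Hern\'andez, D.~Ranard and C.~J.~Riedel, {\it The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$}, arXiv:2512.17623.
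\bibitem{kd} D.~R.~M.~Arvidsson-Shukur {\it et al.}, arXiv:2403.18899.
\bibitem{har} J.~B.~Hartle, Am. J. Phys. {\bf 36}, 704 (1968).
\bibitem{aar} S.~Aaronson, Phys. Rev. A {\bf 71}, 032325 (2005).
\bibitem{sbt} D.~Sutter, M.~Berta and M.~Tomamichel, Commun. Math. Phys. {\bf 352}, 37 (2017).
\bibitem{fuj} D.~Fujiwara, J. Analyse Math. {\bf 35}, 41 (1979); Duke Math. J. {\bf 47}, 559 (1980).
\bibitem{ct} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{hel} E.~J.~Heller, J. Chem. Phys. {\bf 62}, 1544 (1975).
\bibitem{hk} E.~Heinz, Math. Ann. {\bf 123}, 415 (1951); T.~Kato, Proc. Japan Acad. {\bf 37}, 305 (1961).
\bibitem{gkp} D.~Gottesman, A.~Kitaev and J.~Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{asa} A.~Asadian, C.~Budroni, F.~E.~S.~Steinhoff, P.~Rabl and O.~G\"uhne, Phys. Rev. Lett. {\bf 114}, 250403 (2015).
\end{thebibliography}

\end{document}
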